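\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\m}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Boundary regularity for $p(x)$-harmonic maps]{A short proof of boundary regularity for manifold constrained $p(x)$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35J70, 49N60, 58E20}
\keywords{Boundary regularity, manifold constrained problems, variable exponent}

\begin{document}

\begin{abstract}
We derive both partial and full boundary regularity for manifold constrained $p(x)$-harmonic maps from a single compactness lemma.
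\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper concerns maps into a compact manifold $\m\subset\R^N$ that solve the Dirichlet problem
\begin{equation}\label{cvp}
\min\left\{\E(w,\Omega):=\int_\Omega k(x)|Dw|^{p(x)}\dd x\ :\ w\in W^{1,p(\cdot)}(\Omega,\m),\ w-g\in W^{1,p(\cdot)}_0(\Omega,\R^N)\right\}.
\end{equation}
Chlebicka, De Filippis and Koch \cite[Theorem 1]{cdk} proved that solutions are H\"older continuous up to the boundary, with the exponent that Morrey's embedding gives for $g\in W^{1,q}$, away from a small closed set. We give a short proof of their theorem. In the statement, $\gamma_1$ is the minimum of $p(\cdot)$.

\begin{theorem}\label{t1}
Assume \eqref{bdd}--\eqref{g} and let $u$ solve \eqref{cvp}. There is a relatively open set $\Omega_0\subseteq\bar\Omega$ such that $u\in C^{0,1-\frac nq}_{loc}(\Omega_0,\m)$ and $\Sigma_0:=\bar\Omega\setminus\Omega_0$ satisfies $\mathcal H^{n-\gamma_1}(\Sigma_0)=0$. If $\gamma_1\ge n$, then $\Sigma_0$ is empty.
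\end{theorem}

The same argument excludes singularities on the boundary. This is shown in \cite[Theorem 2]{cdk} when $k\equiv1$, the exponent is Lipschitz continuous with $\gamma_1\ge2$, and the H\"older seminorm of $g$ is small. None of these restrictions is needed.

\begin{theorem}\label{t2}
In the situation of Theorem \ref{t1} we have $\Sigma_0\Subset\Omega$. Hence $u$ is $\left(1-\frac nq\right)$-H\"older continuous near $\partial\Omega$.
\end{theorem}

The hypotheses are listed in Section \ref{ma}. They are those of \cite[Theorem 1]{cdk}, except that we ask for less smoothness of $\partial\Omega$, $\m$ and $k(\cdot)$.

We recall the background. Interior and boundary regularity of constrained minimizers is due to Schoen and Uhlenbeck \cite{su1,su2} for $p\equiv2$. Other constant exponents are treated by Hardt and Lin \cite{hl}, Fuchs \cite{fu} and Luckhaus \cite{luc}. For unconstrained boundary regularity see \cite{jm,dgk}. Variable exponent energies go back to Zhikov \cite{zhi}. Their unconstrained vectorial minimizers are studied in \cite{cm,rtt,tac}, and up to the boundary by Ragusa and Tachikawa \cite{rt}. The interior theory for \eqref{cvp} is due to De Filippis \cite{df}.

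The proof of Theorem \ref{t1} in \cite{cdk} flattens the boundary and applies Gehring's lemma, both to $u$ and to a constrained minimizer with frozen exponent. It then makes two successive comparisons and joins the resulting boundary estimate to the interior theory of \cite{df}. Full boundary regularity requires in addition a compactness theorem and a monotonicity formula for the variable exponent energy. We replace these steps with two observations.

The first is that the constraint can be dropped. There is a bounded continuous weight $\omega\ge1$, equal to one on $\m$, such that $u$ minimizes
\[
w\mapsto\int\omega(w)\,k(x)|Dw|^{p(x)}\dd x
\]
among \emph{all} $\R^N$-valued maps with the same boundary values (Proposition \ref{pen}). The second is that, once this is known, a blow-up sequence need only be compared with \emph{smooth} maps. The exponent can be frozen on smooth maps at no cost, so higher integrability is never required. The outcome is one compactness statement, Lemma \ref{comp}, which covers interior and boundary points together. When the energy is small, the limit solves the $p$-Laplace system, and Theorem \ref{t1} follows. When the energy is merely bounded, the limit is a constrained minimizer with constant exponent, and Theorem \ref{t2} follows. The only regularity theorem we quote is the interior Lipschitz estimate for the $p$-Laplace system with constant $p$. The higher integrability of $Du$, which \cite{cdk} obtains along the way and uses to lower the dimension bound slightly, is not addressed here.

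Several ingredients are classical. Averaging over the translates of a singular retraction is the method of Hardt, Kinderlehrer and Lin \cite{hkl2,hl}, adapted to variable exponents in \cite{df}. Our modification is to switch the translation off near $\m$, so that the constant in their estimate tends to one there. Proving energy decay by blow-up goes back to Giusti and Miranda \cite{gm} and, for constrained maps, to \cite{hkl1,hl,luc}. The compactness of rescaled minimizers follows the pattern of \cite{luc}, and gluing across a thin annulus of small energy is De Giorgi's device. The exclusion of homogeneous boundary minimizers by moving the vertex comes from \cite[Theorem 5.7]{hl}; we include the proof.

\subsubsection*{Organization of the paper}
Section \ref{pre} fixes the setting, states the results we quote and removes the constraint. Section \ref{partial} contains the compactness lemma and the proof of Theorem \ref{t1}. Theorem \ref{t2} is proved in Section \ref{full}.

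\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $(w)_B=\fint_Bw$ for averages. For a matrix, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. The constant $c$ may change from line to line and may depend on $\Omega,\m,p,k,g,q$. Further dependencies are shown in parentheses. The space $W^{1,p(\cdot)}$ consists of the maps $w\in W^{1,1}$ for which $|w|^{p(\cdot)}+|Dw|^{p(\cdot)}$ is integrable, and $W_0^{1,p(\cdot)}$ is the closure of $C_c^\infty$ in it.

\subsection{Main assumptions}\label{ma}
Throughout, $n\ge2$ and
\begin{align}
&\Omega\subset\R^n\text{ is a bounded domain of class }C^1;\label{bdd}\\
&p\in C^{0,\alpha}(\bar\Omega)\text{ for some }\alpha\in(0,1],\qquad 1<\gamma_1:=\min p,\qquad\gamma_2:=\max p;\label{asp}\\
&k\in C^0(\bar\Omega),\qquad k>0;\label{ask}\\
&\m\subset\R^N\text{ is a compact $C^2$ submanifold},\quad\partial\m=\emptyset,\quad\pi_0(\m)=\dots=\pi_{[\gamma_2]-1}(\m)=0;\label{m}\\
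&g\in W^{1,q}(\Omega,\m),\qquad\max\{n,\gamma_2\}<q<\infty.\label{g}
\end{align}
Here $[\gamma_2]$ is the integer part of $\gamma_2$. We set
\[
\beta:=1-\frac nq\in(0,1).
\]
The nearest point projection $\Pi$ onto $\m$ is of class $C^1$ in a tubular neighborhood of $\m$. At points of $\m$ its differential is an orthogonal projection, so $\|D\Pi\|\le1$ on $\m$.

It is convenient to work on full balls. Extend $p$ and $k$ to $\R^n$, preserving their ranges and their regularity. Extend $g$ in $W^{1,q}$; the extension is continuous, so composing it with $\Pi$ gives $g\in W^{1,q}(U,\m)$ on a bounded open set $U\supset\bar\Omega$. Fix a solution $u$ of \eqref{cvp} and put $u:=g$ on $U\setminus\Omega$. Under \eqref{bdd}--\eqref{asp}, a map in $W^{1,p(\cdot)}(\Omega)$ belongs to $W_0^{1,p(\cdot)}(\Omega)$ exactly when its trace vanishes; see \cite{dh} and \cite[Chapters 11--12]{dhhr}. Therefore $u\in W^{1,p(\cdot)}(U,\m)$ and, for every ball $B\Subset U$,
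\begin{equation}\label{min}
\E(u,B)\le\E(w,B)\qquad\text{if }w\in W^{1,p(\cdot)}(U,\m)\text{ and }w=u\text{ a.e.\ outside }B\cap\Omega.
\end{equation}
All radii below are smaller than $R_*:=\min\{1,\dist(\bar\Omega,\partial U)\}$. By \eqref{asp},
\begin{equation}\label{log}
\left|\log T^{p(y)-p(x)}\right|\le c\,r^\alpha\log\frac1r\qquad\text{if }|x-y|\le2r\text{ and }1\le T\le\frac1r.
\end{equation}
Thus $T^{p(y)-p(x)}$ is bounded above and below, and it tends to one uniformly as $r\to0$.

\subsection{Well-known results}
By an \emph{admissible half-space} we mean either $H=\R^n$ or $H=\{y^n>-d\}$ with $0\le d<1$.

\begin{lemma}\label{lip}
Let $1<p_0<\infty$ and let $H$ be an admissible half-space. Suppose that $v\in W^{1,p_0}(B_1,\R^N)$ vanishes on $B_1\setminus H$ and solves $\dive(|Dv|^{p_0-2}Dv)=0$ weakly in $B_1\cap H$. Then
\[
\|Dv\|_{L^\infty(B_{1/2})}\le c_0\|Dv\|_{L^{p_0}(B_1)},\qquad c_0\equiv c_0(n,N,p_0).
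\]
\end{lemma}

\begin{proof}
For $H=\R^n$ this is the classical interior estimate \cite{uhl,tol,af}. Otherwise, let $y^*$ be the mirror image of $y$ in $\partial H$. Since $|y|\le|y^*|$ for $y\in H$, we can redefine $v$ on $B_1\setminus H$ as $-v(y^*)$. This at most doubles the energy. Testing the new map with $\varphi\in C_c^\infty(B_1,\R^N)$ amounts to testing the old one in $B_1\cap H$ with $\varphi(y)-\varphi(y^*)$, which vanishes on $\partial(B_1\cap H)$. So the new map solves the system in $B_1$, and the interior estimate applies.
\end{proof}

The next two facts are \cite[Section 2.4.3]{eg} and \cite[Lemma 6.1]{giu}. The second is needed only for Theorem \ref{t2}.

\begin{lemma}\label{dens}
If $f\in L^1(U)$ and $0\le s<n$, then $r^{-s}\int_{B_r(x)}|f|\to0$ as $r\to0$ for $\mathcal H^s$-a.e.\ $x\in U$.
\end{lemma}

\begin{lemma}\label{iter}
Let $0<\vartheta<1$, $\gamma>0$ and $L\ge0$. If $e\colon[r,2r]\to[0,\infty)$ is bounded and $e(s)\le\vartheta e(t)+L(t-s)^{-\gamma}$ for $r\le s<t\le2r$, then $e(r)\le c(\vartheta,\gamma)Lr^{-\gamma}$.
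\end{lemma}

\subsection{Extensions}
The topology of $\m$ enters only through the following form of \cite[Lemma 6.1]{hl}. We recall the usual construction; compare \cite[Proposition 2.1]{co}.

\begin{lemma}\label{ret}
There is a Borel map $P\colon\R^N\to\m$ of class $W^{1,\gamma_2}_{loc}$ that equals $\Pi$ near $\m$ and is constant outside a compact set.
\end{lemma}

\begin{proof}
Tile $\R^N$ with closed cubes so small that the union $K$ of those meeting $\m$ lies in the tubular neighborhood. Fix $z_0\in\m$ and a ball containing $K$. Put $P=\Pi$ on $K$, and $P=z_0$ on the cubes that miss the ball and at all remaining vertices. Finitely many faces $F$ are left, and we treat them in order of increasing dimension.

If $\dim F\le[\gamma_2]$, then $P|_{\partial F}$ is Lipschitz and, by \eqref{m}, extends continuously to $F$. Approximating the extension uniformly, with fixed boundary values, and composing with $\Pi$ makes it Lipschitz. If $\dim F>\gamma_2$, we take $P$ constant along the rays from the center of $F$. Then $P\in W^{1,\gamma_2}(F)$, because
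\[
\int_F|DP|^{\gamma_2}\le c\int_0^1t^{\dim F-1-\gamma_2}\dd t\int_{\partial F}|DP|^{\gamma_2}<\infty.
\]
The traces agree on common faces, so $P\in W^{1,\gamma_2}_{loc}(\R^N,\m)$.
\end{proof}

We can now remove the constraint.

\begin{proposition}\label{pen}
There is a bounded continuous function $\omega\colon\R^N\to[1,\infty)$, with $\omega=1$ on $\m$, such that
\begin{equation}\label{pen1}
\int_Bk(x)|Du|^{p(x)}\dd x\le\int_B\omega(w)\,k(x)|Dw|^{p(x)}\dd x
\end{equation}
whenever $B\Subset U$ is a ball and $w\in W^{1,p(\cdot)}(U,\R^N)$ equals $u$ a.e.\ outside $B\cap\Omega$.
\end{proposition}

\begin{proof}
Write $\m_t:=\{z:\dist(z,\m)\le t\}$ and fix $\rho>0$ such that $P=\Pi$ on $\m_{4\rho}$. Choose $\chi\in C^1(\R^N,[0,1])$ with $\chi=0$ on $\m_\rho$ and $\chi=1$ outside $\m_{2\rho}$. For $b\in\R^N$ with $|b|<\rho$, set
\[
w_b:=P\big(w+\chi(w)b\big).
\]
This map takes values in $\m$ and equals $w$ wherever $w\in\m$. In particular $w_b=u$ a.e.\ outside $B\cap\Omega$.

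We first check that, for a.e.\ $b$, the map $w_b$ lies in $W^{1,1}(U)$ and the chain rule holds. Let $P_i$ be mollifications of $P$. Then $P_i-P\to0$ in $C^1(\m_{3\rho})$ and in $W^{1,1}(\R^N)$. Where $w\in\m_{2\rho}$, the point $w+\chi(w)b$ stays in $\m_{3\rho}$. Elsewhere it equals $w+b$, and Fubini's theorem gives
\[
\int_{|b|<\rho}\int_U\big(|P_i-P|+|DP_i-DP|\big)(w+b)\,(1+|Dw|)\dd x\dd b\le c\|P_i-P\|_{W^{1,1}}\int_U(1+|Dw|)\dd x\to0.
\]
Hence, along a subsequence and for a.e.\ $b$, the maps $P_i(w+\chi(w)b)$ and their gradients converge in $L^1(U)$ to the expected limits.

The chain rule yields
\[
|Dw_b|\le
\begin{cases}
\|D\Pi(w)\|\,|Dw|&\text{where }w\in\m_\rho,\\
c\,|Dw|&\text{where }w\in\m_{2\rho}\setminus\m_\rho,\\
|DP(w+b)|\,|Dw|&\text{elsewhere.}
\end{cases}
\]
Moreover $\fint_{|b|<\rho}|DP(w+b)|^{p(x)}\dd b\le1+c\int_{\R^N}|DP|^{\gamma_2}\le c$. Since $\|D\Pi\|$ is continuous and at most one on $\m$, we can choose $\omega$ as in the statement, independent of $w$, so that
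\[
\fint_{|b|<\rho}|Dw_b|^{p(x)}\dd b\le\omega(w)|Dw|^{p(x)}\qquad\text{a.e.\ in }U.
\]
In particular $w_b\in W^{1,p(\cdot)}(U,\m)$ for a.e.\ $b$, so $\E(u,B)\le\E(w_b,B)$ by \eqref{min}. Averaging in $b$ gives \eqref{pen1}.
\end{proof}

\section{Partial boundary regularity}\label{partial}

For $x\in\bar\Omega$ we measure the energy at scale $r$ by
\[
E(x,r):=\left(r^{p(x)-n}\int_{B_r(x)}|Du(y)|^{p(y)}\dd y\right)^{\frac1{p(x)}}.
\]

\subsection{Compactness and decay}

\begin{lemma}\label{comp}
Let $x_j\in\bar\Omega$, $x_j\to x_0$, $r_j\to0$ and $\lambda_j\to\lambda$, and suppose that
\[
r_j^\beta\le\lambda_j\le1,\qquad E(x_j,r_j)\le M\lambda_j
\]
for some $M>0$. Put $p_0:=p(x_0)$. After passing to a subsequence and rotating the coordinates, there are $a\in\R^N$, an admissible half-space $H$ and $v\in W^{1,p_0}(B_1,\R^N)$ such that
\[
\|Dv\|_{L^{p_0}(B_1)}\le M,\qquad v=0\ \text{ a.e.\ in }B_1\setminus H,\qquad a+\lambda v\in\m\ \text{ a.e.,}
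\]
and the following hold for every $s\in(0,1)$.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{j\to\infty}\frac{E(x_j,sr_j)}{\lambda_j}=\left(s^{p_0-n}\int_{B_s}|Dv|^{p_0}\dd y\right)^{1/p_0}$.
\item[(ii)] $\int_{B_s}|Dv|^{p_0}\le\int_{B_s}|Dw|^{p_0}$ for every $w\in W^{1,p_0}(B_1,\R^N)$ with $w=v$ a.e.\ outside $B_s\cap H$ and $a+\lambda w\in\m$ a.e.
\end{itemize}
If all the points $x_j$ lie on $\partial\Omega$, then $H=\{y^n>0\}$.
\end{lemma}

\begin{proof}
The proof has three steps.

\subsubsection*{Step 1: Rescaling}
Let $\Omega_j:=(\Omega-x_j)/r_j$. We may assume that $\dist(x_j,\partial\Omega)/r_j\to d\in[0,\infty]$.
\begin{itemize}
\item If $d\ge1$, set $H:=\R^n$ and $a_j:=(u)_{B_{r_j}(x_j)}$.
\item If $d<1$, then $x_0\in\partial\Omega$. Rotate so that $e_n$ is the inner normal at $x_0$, and set $H:=\{y^n>-d\}$ and $a_j:=g(x_j)$.
\end{itemize}
Since $\partial\Omega$ is $C^1$, in both cases each compact subset of $B_1\cap H$ is eventually contained in $\Omega_j$, and each compact subset of $B_1\setminus\bar H$ is eventually disjoint from $\Omega_j$. For $y\in B_1$ define
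\[
v_j(y):=\frac{u(x_j+r_jy)-a_j}{\lambda_j},\qquad g_j(y):=\frac{g(x_j+r_jy)-g(x_j)}{\lambda_j},\qquad p_j(y):=p(x_j+r_jy).
\]
Then $p_j\to p_0$ uniformly. If $d<1$, then $v_j=g_j$ on $B_1\setminus\Omega_j$. Moreover
\[
\|Dg_j\|_{L^q(B_1)}=\frac{r_j^\beta}{\lambda_j}\|Dg\|_{L^q(B_{r_j}(x_j))}\to0,
\]
and $g_j(0)=0$, so $g_j\to0$ uniformly and in $W^{1,q}(B_1)$.

We have $1\le\lambda_j/r_j\le1/r_j$. By \eqref{log} and \eqref{ask}, the factors $(\lambda_j/r_j)^{p_j(y)-p(x_j)}$ and $k(x_j+r_jy)/k(x_j)$ therefore tend to one uniformly on $B_1$. Let $\mu_j$ be the measure $|Dv_j|^{p_j}\dd y$. A change of variables gives
\begin{equation}\label{sc}
\left(\frac{E(x_j,sr_j)}{\lambda_j}\right)^{p(x_j)}=(1+o(1))\,s^{p_0-n}\mu_j(B_s)\qquad\text{for each }s\in(0,1].
\end{equation}
In the same way, for $t<1$, inequality \eqref{pen1} becomes
\begin{equation}\label{penj}
\mu_j(B_t)\le(1+o(1))\int_{B_t}\omega(a_j+\lambda_jw_j)|Dw_j|^{p_j}\dd y
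\end{equation}
for any maps $w_j\in W^{1,p_j(\cdot)}(B_1,\R^N)$ that equal $v_j$ outside $B_t\cap\Omega_j$.

\subsubsection*{Step 2: The lower bound}
By \eqref{sc}, $\limsup_j\mu_j(B_1)\le M^{p_0}$. For $1<\sigma<p_0$ and large $j$, Young's inequality gives
\begin{equation}\label{young}
|Dv_j|^\sigma\le|Dv_j|^{p_j}+1-\frac\sigma{p_j}.
\end{equation}
If $d\ge1$, then $v_j$ has mean zero. If $d<1$, then $v_j-g_j$ eventually vanishes on a fixed ball. By Poincar\'e's inequality, $v_j$ is therefore eventually bounded in $W^{1,\sigma}(B_1)$ for each such $\sigma$. When $\sigma$ is close to $p_0$, this space embeds compactly into $L^\tau(B_1)$ for some $\tau>p_0$. Passing to a subsequence, we obtain
\[
v_j\to v\ \text{ in }L^\tau(B_1)\text{ and a.e.},\qquad a_j\to a,\qquad\mu_j\overset{*}{\rightharpoonup}\mu,
\]
where $\mu$ is a finite measure on $B_1$. Clearly $v=0$ a.e.\ in $B_1\setminus H$ and $a+\lambda v\in\m$ a.e. Also $Dv_j\rightharpoonup Dv$ in $L^\sigma$ for every $\sigma\in(1,p_0)$. Integrating \eqref{young}, using weak lower semicontinuity and then letting $\sigma\uparrow p_0$, we find
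\begin{equation}\label{low}
\int_{B_s}|Dv|^{p_0}\dd y\le\liminf_{j\to\infty}\mu_j(B_s)\qquad\text{for }0<s\le1.
\end{equation}
In particular $v\in W^{1,p_0}(B_1,\R^N)$ and $\|Dv\|_{L^{p_0}(B_1)}\le M$.

\subsubsection*{Step 3: The upper bound}
Let $s\in(0,1)$ and let $w$ be as in (ii). We claim that
\begin{equation}\label{up}
\limsup_{j\to\infty}\mu_j(B_s)\le\int_{B_s}|Dw|^{p_0}\dd y.
\end{equation}
Together with \eqref{low}, this gives (ii). With the choice $w=v$ and \eqref{sc}, it also gives (i).

Fix $s<s'<t<1$ and let $A:=\bar B_t\setminus B_{s'}$. Choose $\eta\in C^1_c(B_t,[0,1])$ with $\eta=1$ on $B_{s'}$. Let $\psi\in C^\infty(\bar B_t,\R^N)$ vanish near $\bar B_t\setminus H$, and set
\[
w_j:=(1-\eta)v_j+\eta(\psi+g_j).
\]
Let $j$ be large. If $d\ge1$, then $B_t\setminus\Omega_j$ is empty. If $d<1$, then $\psi=0$ and $v_j=g_j$ on this set. In either case $w_j=v_j$ outside $B_t\cap\Omega_j$, and \eqref{penj} applies. Since $\omega$ is bounded,
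\begin{align*}
\mu_j(B_s)\le{}&(1+o(1))\int_{B_{s'}}\omega\big(a_j+\lambda_j(\psi+g_j)\big)|D\psi+Dg_j|^{p_j}\dd y\\
&+c\,\mu_j(A)+c\int_A|D\psi+Dg_j|^{p_j}\dd y+c(\eta)\int_A|\psi+g_j-v_j|^{p_j}\dd y.
\end{align*}
The integrands are equi-integrable, because $\psi$ is smooth, $g_j\to0$ in $W^{1,q}$, $v_j\to v$ in $L^\tau$, and $q,\tau>p_0$. As $A$ is compact, we obtain
\[
\limsup_{j\to\infty}\mu_j(B_s)\le\int_{B_{s'}}\omega(a+\lambda\psi)|D\psi|^{p_0}\dd y+c\,\mu(A)+c\int_A|D\psi|^{p_0}\dd y+c(\eta)\int_A|\psi-v|^{p_0}\dd y.
\]
The map $w$ vanishes outside $H$. Translating it in the direction $e_n$ and mollifying, we can therefore let $\psi\to w$ in $W^{1,p_0}(B_t)$. The last term disappears since $w=v$ on $A$, and $\omega(a+\lambda w)=1$ a.e. Hence
\[
\limsup_{j\to\infty}\mu_j(B_s)\le\int_{B_s}|Dw|^{p_0}\dd y+c\,\mu(\bar B_t\setminus\bar B_s)+c\int_{B_t\setminus B_s}|Dw|^{p_0}\dd y,
\]
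with $c$ independent of $t$. Letting $t\downarrow s$ proves \eqref{up}.
\end{proof}

When $\lambda=0$, the constraint in (ii) is void. This yields the decay estimate.

\begin{lemma}\label{dec}
For every $x_0\in\bar\Omega$ there are $\theta,\eps\in(0,1)$ with the following property. If $x\in\bar\Omega\cap B_\eps(x_0)$ and $r^\beta\le\lambda\le\eps$, then
\[
E(x,r)\le\lambda\quad\Longrightarrow\quad E(x,\theta r)\le\theta^\beta\lambda.
\]
\end{lemma}

\begin{proof}
Let $p_0:=p(x_0)$ and take $c_0$ from Lemma \ref{lip}. Since $\beta<1$, we can fix $\theta\in(0,\frac12)$ with $c_0|B_1|^{1/p_0}\theta<\theta^\beta$. If no $\eps$ works, there are $x_j\to x_0$ and $r_j^\beta\le\lambda_j\to0$ such that
\[
E(x_j,r_j)\le\lambda_j\qquad\text{and}\qquad E(x_j,\theta r_j)>\theta^\beta\lambda_j.
\]
Apply Lemma \ref{comp} with $M=1$. The limit of $\lambda_j$ is zero, so $a\in\m$ and (ii) says that $v$ is an unconstrained local minimizer of the $p_0$-energy in $B_1\cap H$. By Lemma \ref{lip}, $|Dv|\le c_0$ in $B_{1/2}$. Now (i) gives $E(x_j,\theta r_j)/\lambda_j\to\ell$ with $\ell\le c_0|B_1|^{1/p_0}\theta<\theta^\beta$, a contradiction.
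\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Define
\begin{equation}\label{reg}
\Omega_0:=\Big\{x\in\bar\Omega:\ \liminf_{r\to0}E(x,r)=0\Big\}.
\end{equation}

\subsubsection*{Step 1: Iteration}
Let $x_0\in\Omega_0$ and take $\theta,\eps$ from Lemma \ref{dec}. Choose $r$ with $r^\beta\le\eps$ and $E(x_0,r)<\eps$. By continuity, $E(x,r)<\eps$ for all $x$ in a relatively open neighborhood $V\subset\bar\Omega\cap B_\eps(x_0)$ of $x_0$. Put $r_i:=\theta^ir$ and $\lambda_i:=\theta^{i\beta}\eps$. Since $r_i^\beta\le\lambda_i\le\eps$, Lemma \ref{dec} gives by induction
\[
E(x,r_i)\le\lambda_i\qquad\text{for all }x\in V\text{ and }i\ge0.
\]
In particular $V\subset\Omega_0$, so $\Omega_0$ is relatively open.

\subsubsection*{Step 2: H\"older continuity}
Let $x\in V$ and $T:=\lambda_i/r_i\in[1,1/r_i]$. On $B_{r_i}(x)$, inequality \eqref{log} gives
\[
|Du|\le T+T^{1-p(y)}|Du|^{p(y)}\le T+c\,T^{1-p(x)}|Du|^{p(y)}.
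\]
By Step 1, $\fint_{B_{r_i}(x)}|Du|^{p(y)}\dd y\le c\,T^{p(x)}$, so $\fint_{B_{r_i}(x)}|Du|\le c\lambda_i/r_i$. Hence there is $C\equiv C(r,\theta)$ such that
\[
\fint_{B_\varrho(x)}|Du|\dd y\le C\varrho^{\beta-1}\qquad\text{for all }x\in V\text{ and }0<\varrho\le r.
\]
This is Morrey's growth condition. By Poincar\'e's inequality and summation over dyadic radii, the averages $(u)_{B_\varrho(x)}$ converge as $\varrho\to0$ and differ from their limit by at most $cC\varrho^\beta$. The limit defines the representative $u(x)$. For $x,x'\in V$ with $\varrho:=|x-x'|\le r/2$, comparing the averages over $B_\varrho(x')\subset B_{2\varrho}(x)$ gives $|u(x)-u(x')|\le cC|x-x'|^\beta$. Thus $u\in C^{0,\beta}_{loc}(\Omega_0,\m)$.

\subsubsection*{Step 3: Size of the singular set}
The function $f:=|Du|^{p(\cdot)}$ belongs to $L^1(U)$. Therefore every $x\in\bar\Omega$ with $p(x)\ge n$ lies in $\Omega_0$, and $\Sigma_0=\emptyset$ if $\gamma_1\ge n$. If $\gamma_1<n$, then
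\[
E(x,r)^{p(x)}\le r^{\gamma_1-n}\int_{B_r(x)}f\dd y,
\]
and Lemma \ref{dens} shows that $\mathcal H^{n-\gamma_1}(\Sigma_0)=0$. \qed

\section{Full boundary regularity}\label{full}

Fix $x_0\in\partial\Omega$ and put $p_0:=p(x_0)$. We show that $x_0$ belongs to the set \eqref{reg}. In order to apply Lemma \ref{comp} with $\lambda_j=1$, we first bound the energy.

\begin{lemma}\label{bound}
We have $E(x_0,r)\le c$ for all $r<R_*/2$.
\end{lemma}

\begin{proof}
Let $e(s):=\int_{B_s(x_0)}|Du|^{p(x)}\dd x$ and $r\le s<t\le2r$. Take a cut-off function $\eta\in C_c^1(B_t(x_0),[0,1])$ with $\eta=1$ on $B_s(x_0)$ and $|D\eta|\le2/(t-s)$. Applying \eqref{pen1} to $w=(1-\eta)u+\eta g$, and using that $u-g$ is bounded, we get
\[
e(s)\le c\,\big(e(t)-e(s)\big)+c\int_{B_{2r}(x_0)}\left(|Dg|^{p(x)}+(t-s)^{-p(x)}\right)\dd x.
\]
The integrand is at most $r^{-p(x)}\big(1+r^q|Dg|^q+(r/(t-s))^{\gamma_2}\big)$. Here $r^{-p(x)}\le c\,r^{-p_0}$ by \eqref{log}, and $r^q\le r^n$. Filling the hole, we obtain
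\[
e(s)\le\frac c{c+1}\,e(t)+c\,r^{n-p_0}\left(\frac r{t-s}\right)^{\gamma_2}.
\]
Lemma \ref{iter} gives $e(r)\le c\,r^{n-p_0}$.
\end{proof}

Monotonicity is needed only for the blow-up limit, whose exponent and boundary values are constant.

\begin{lemma}\label{mono}
Let $v$ be a limit map from Lemma \ref{comp}, with $\lambda=1$ and $H=\{y^n>0\}$. Then
\[
\Phi(s):=s^{p_0-n}\int_{B_s}|Dv|^{p_0}\dd y
\]
is non-decreasing on $(0,1)$. If $\Phi$ is constant on $(0,\frac12]$, then $\Phi(\frac12)=0$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(B_1,\R^n)$ satisfy $\xi^n\le0$ on $\{y^n=0\}$. For small $t>0$, the diffeomorphism $y\mapsto y+t\xi(y)$ sends $\{y^n\le0\}$ into itself. Hence $w(y):=v(y+t\xi(y))$ is admissible in Lemma \ref{comp}(ii) for $s$ close to one. Changing variables and differentiating at $t=0$, we find
\begin{equation}\label{inner}
\int_{B_1}|Dv|^{p_0}\dive\xi\dd y\le p_0\int_{B_1}|Dv|^{p_0-2}\sum_{i,l}\partial_iv\cdot\partial_lv\,\partial_i\xi^l\dd y,
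\end{equation}
where the integrands are understood to vanish on $\{Dv=0\}$.

Write $\partial_r$ for the radial derivative. Both fields $\xi=\pm\zeta(|y|)y$ are allowed in \eqref{inner}, so
\[
\int_{B_1}|Dv|^{p_0}\big((n-p_0)\zeta+|y|\zeta'\big)\dd y=p_0\int_{B_1}|y|\zeta'\,|Dv|^{p_0-2}|\partial_rv|^2\dd y.
\]
Letting $\zeta$ approach the indicator function of $[0,s)$ gives, for a.e.\ $s$,
\[
\Phi'(s)=p_0\,s^{p_0-n}\int_{\partial B_s}|Dv|^{p_0-2}|\partial_rv|^2\dd\mathcal H^{n-1}.
\]
Since $\Phi$ is locally absolutely continuous, it is non-decreasing.

If $\Phi$ is constant on $(0,\frac12]$, the last identity shows that $\partial_rv=0$ a.e.\ in $B_{1/2}$. Now take $\xi=-\zeta(|y|)e_n$, where $\zeta(t):=\exp(-1/(1-4t^2))$ for $t<\frac12$ and $\zeta(t):=0$ otherwise. Then \eqref{inner} reads
\[
\int_{B_{1/2}}(-\zeta')\frac{y^n}{|y|}|Dv|^{p_0}\dd y\le p_0\int_{B_{1/2}}(-\zeta')|Dv|^{p_0-2}\,\partial_rv\cdot\partial_nv\dd y=0.
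\]
We have $\zeta'<0$ on $(0,\frac12)$, and $Dv=0$ a.e.\ where $y^n<0$. It follows that $Dv=0$ a.e.\ in $B_{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $\Theta:=\liminf_{r\to0}E(x_0,r)$ and choose $r_j\to0$ with $E(x_0,r_j/2)\to\Theta$. By Lemma \ref{bound}, we may apply Lemma \ref{comp} with $x_j=x_0$ and $\lambda_j=1$. Its part (i) gives
\[
\Phi(s)=\lim_{j\to\infty}E(x_0,sr_j)^{p_0}\ge\Theta^{p_0}=\Phi(\tfrac12)\qquad\text{for every }s\in(0,1).
\]
As $\Phi$ is non-decreasing, it must be constant on $(0,\frac12]$. Lemma \ref{mono} then yields $\Theta=0$, that is, $x_0\in\Omega_0$.

Thus the compact set $\Sigma_0$ does not meet $\partial\Omega$. By Theorem \ref{t1}, $u$ is $\beta$-H\"older continuous on any compact neighborhood of $\partial\Omega$ in $\bar\Omega$ that avoids $\Sigma_0$. \qed

\end{document}
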